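\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\title[The Sharp Threshold for Self-Prediction]{A Short Proof of the Sharp Threshold for Self-Predicting Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Boolean function is \emph{self-predicting} if evaluating it on a noisy copy of a uniform input is an optimal way to guess its noiseless value. Weinberger and Shayevitz proved that such functions become doubly-exponentially rare once the crossover probability is $\alpha/n$ with $\alpha>1$, and also when it is a small constant. We derive both statements, with better exponents, from one elementary counting argument.
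\end{abstract}

\maketitle

\section{Introduction}

Suppose that a uniform vector $X\in\{-1,1\}^{n}$ is sent through a binary symmetric channel with crossover probability $\delta$, and that the value $f(X)$ of a Boolean function is to be guessed from the output $Y$. The obvious guess is $f(Y)$. Following Weinberger and Shayevitz \cite{WS}, we call $f$ \emph{$\rho$-self-predicting} ($\rho$-SP), where $\rho=1-2\delta$, if no other guess has a smaller error probability. Parities and Majority have this property at every noise level \cite{WS}, and the notion has recently been used in the study of learning from noisy features \cite{Peters}.

Let $P_{n}(\delta)$ be the fraction of $\rho$-SP functions among all Boolean functions of $n$ variables. If $(1-\delta)^{n}\geq1/2$, which holds up to $\delta\approx(\ln2)/n$, then $P_{n}(\delta)=1$. Our subject is the \emph{sharp threshold theorem} of \cite{WS}, which describes the collapse of $P_n(\delta)$ at slightly higher noise. It has two parts. With $h$ denoting binary entropy, the first \cite[Theorem 7.1]{WS} is
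\begin{equation}
P_{n}(\alpha/n)\leq\exp\left(-2^{n\min\left\{\frac{1}{2},\,h\left(\frac{\alpha-1}{2\alpha}\right)\right\}+o(n)}\right),\qquad\alpha>1,\label{eq:WS1}
\end{equation}
and the second \cite[Theorem 7.2]{WS} is
\begin{equation}
P_{n}(\delta)\leq\exp\left(-2^{n[1-h(2\eta_{\delta})]-o(n)}\right),\qquad0<\delta<\delta_{\max}\approx0.0974,\label{eq:WS2}
\end{equation}
for a certain $\eta_{\delta}\in(\delta,1/4)$.\footnote{It is the point $\eta>\delta$ at which the binary divergence $d(\eta\|\delta)$ reaches $-\frac{1}{2}\log(\delta^{2}+(1-\delta)^{2})$, and $\delta_{\max}$ is where this point reaches $1/4$. The restriction $\eta>\delta$ is made in the proof in \cite{WS}. We only use $\delta<\eta_{\delta}<1/4$.}

The proofs in \cite{WS}, which are the only ones we know, treat the two parts separately. Both truncate the optimal predictor to a Hamming ball of growing radius. For (\ref{eq:WS1}), they control $\log n$ shells around each point, estimate the joint probabilities of overlapping bad events, and invoke Janson's inequality. For (\ref{eq:WS2}), they combine a Chernoff bound, the method of types, the Berry--Esseen theorem and the Gilbert--Varshamov bound.

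This paper contains the following:
\begin{itemize}
\item One inequality for both regimes (Proposition \ref{prop:main}). Its proof is an averaging argument that looks at one point and its $n$ neighbors at a time. It uses none of the tools listed above, and only Stirling's formula is needed to pass to asymptotics.
\item Stronger conclusions: the minimum with $1/2$ disappears from (\ref{eq:WS1}), and (\ref{eq:WS2}) holds with a larger exponent and extends to all $\delta\in(0,1/2)$.
\item A converse, which plays no part in the proof: the resulting exponent for $\delta=\alpha/n$ is exact, and the threshold is located at $\alpha=1$.
\end{itemize}

The local obstruction that we use is taken from \cite{WS}: a point is outvoted by its neighbors, while by symmetry the farther points are as likely to oppose it as to support it. What changes is the way in which obstructions at different points are combined. Choosing the points greedily is in the spirit of Gilbert's construction of codes \cite{Gilbert}. Fixing all variables outside a set of non-interacting ones is a familiar way to count local optima; see, e.g., Hastings \cite{Hastings}.

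Section \ref{sec:prelim} sets up notation. Section \ref{sec:threshold} gives the complete proof of the sharp threshold theorem. The converse appears in Section \ref{sec:tight}, and Section \ref{sec:open} lists two open problems.

\section{Preliminaries\label{sec:prelim}}

Write $Q_{n}:=\{-1,1\}^{n}$, and let $d_{H}$ be the Hamming distance. Two points are \emph{neighbors} if their distance is $1$. Logarithms denoted by $\log$ are binary, and $h(t):=-t\log t-(1-t)\log(1-t)$. Implied constants may depend on the fixed parameter $\alpha$ or $\delta$. By Stirling's formula, for fixed $t\in(0,1)$ and $k=tn+O(1)$,
\begin{equation}
\binom{n}{k}=2^{nh(t)-O(\log n)}.\label{eq:stirling}
\end{equation}

For $\delta\in(0,1/2]$, the probability that $X=x$ given $Y=y$ is
\[
p(x\mid y):=\delta^{d_{H}(x,y)}(1-\delta)^{n-d_{H}(x,y)}.
\]
For $U\subseteq Q_{n}$ put $p(U\mid y):=\sum_{x\in U}p(x\mid y)$. Since $p(x\mid y)$ is symmetric in $x$ and $y$,
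\begin{equation}
\sum_{y\in Q_{n}}p(U\mid y)=|U|.\label{eq:average}
\end{equation}
The \emph{noise operator} is $T_{\rho}f(y):=\sum_{x}p(x\mid y)f(x)$. Its sign is the more likely value of $f(X)$ given $Y=y$. Thus $f:Q_{n}\to\{-1,1\}$ is $\rho$-SP if and only if
\[
f(y)\,T_{\rho}f(y)\geq0\qquad\text{for all }y\in Q_{n}.
\]
As in \cite{WS}, ties count in favor of $f$.

\section{Sharp Threshold\label{sec:threshold}}

We prove the two parts of the theorem in the following form.

\begin{thm}
\label{thm:alpha}For every fixed $\alpha>1$,
\[
P_{n}(\alpha/n)\leq\exp\left(-2^{nh\left(\frac{\alpha-1}{2\alpha}\right)-O(\log n)}\right).
\]
\end{thm}

\begin{thm}
\label{thm:delta}For every fixed $\delta\in(0,1/2)$,
\[
P_{n}(\delta)\leq\exp\left(-2^{n\left[1-\log\frac{1}{1-\delta}\right]-O(\log n)}\right).
\]
\end{thm}

Theorem \ref{thm:alpha} contains (\ref{eq:WS1}). Theorem \ref{thm:delta} contains (\ref{eq:WS2}), because $\delta<2\eta_{\delta}<1/2$ gives
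\[
h(2\eta_{\delta})>h(\delta)=\delta\log\frac{1}{\delta}+(1-\delta)\log\frac{1}{1-\delta}>\log\frac{1}{1-\delta}.
\]
Both theorems are instances of the next bound.

\begin{prop}
\label{prop:main}Let $\delta\in(0,1/2]$ and $w:=\delta(1-\delta)^{n-1}$. For every integer $k$ with $0\leq k\leq\frac{1}{2}(n-1/\delta)$,
\[
P_{n}(\delta)\leq\exp\left(-\frac{w}{2(n+1)}\binom{n}{k}\right).
\]
\end{prop}

The plan is to erase the values of a random function, $n+1$ at a time, and to follow the probability that the remaining values can be completed to an SP function. While few values have been erased, there is a point at which all of them together weigh less than a single neighbor. If that point is outvoted by a margin of one neighbor, no completion can repair it.

\begin{proof}
Let $f$ be a uniformly random Boolean function, and put $q:=2^{-(n+1)}\binom{n}{k}$. For $U\subseteq Q_{n}$, let $\mathcal{A}(U)$ be the event that $f$ agrees outside $U$ with some $\rho$-SP function. We claim that whenever $|U|<w2^{n}$, there is a set $U'$ of size $|U|+n+1$ such that
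\begin{equation}
\Pr(\mathcal{A}(U))\leq(1-q)\Pr(\mathcal{A}(U')).\label{eq:step}
\end{equation}

By (\ref{eq:average}), some point $y$ has $p(U\mid y)<w$. Each neighbor $x$ of $y$ has $p(x\mid y)=w$, and $p(y\mid y)=(1/\delta-1)w\geq w$. So none of these $n+1$ points lies in $U$. Add them to $U$ to form $U'$, and let
\[
R:=\sum_{x\notin U'}p(x\mid y)f(x).
\]
Let $\mathcal{B}$ be the event that $f(y)R\leq0$ and exactly $k$ neighbors $x$ of $y$ satisfy $f(x)=f(y)$. If $\mathcal{B}$ occurs, then every Boolean function $g$ that agrees with $f$ outside $U$ satisfies
\begin{align*}
g(y)\,T_{\rho}g(y) & \leq(1/\delta-1)w+(2k-n)w+f(y)R+p(U\mid y)\\
 & <(1/\delta+2k-n)w\leq0,
\end{align*}
and so is not $\rho$-SP. Hence $\mathcal{A}(U)\subseteq\mathcal{A}(U')\setminus\mathcal{B}$.

Now fix the values of $f$ outside $U'$. They determine $R$, and whether $\mathcal{A}(U')$ occurs. At least one value of $f(y)$ makes $f(y)R\leq0$, and for this value there are $\binom{n}{k}$ assignments to the neighbors that produce $\mathcal{B}$. The conditional probability of $\mathcal{B}$ is therefore at least $q$, which proves (\ref{eq:step}).

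Starting from $U=\emptyset$, we can apply (\ref{eq:step}) successively $m:=\lceil w2^{n}/(n+1)\rceil$ times. Therefore
\[
P_{n}(\delta)=\Pr(\mathcal{A}(\emptyset))\leq(1-q)^{m}\leq e^{-qm}\leq\exp\left(-\frac{w}{2(n+1)}\binom{n}{k}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:alpha} and \ref{thm:delta}]
For large $n$, apply Proposition \ref{prop:main} with $k=\lfloor\frac{1}{2}(n-1/\delta)\rfloor$. If $\delta=\alpha/n$, then $k=\lfloor\frac{\alpha-1}{2\alpha}n\rfloor$ and $nw\to\alpha e^{-\alpha}$. If $\delta$ is fixed, then $k=n/2-O(1)$ and $w\geq\delta\cdot2^{-n\log\frac{1}{1-\delta}}$. In each case (\ref{eq:stirling}) gives the stated bound.
\end{proof}

\begin{rem}
The same choice of $k$ covers the intermediate regimes. If $\delta_{n}\leq1/2$ and $n\delta_{n}\to\infty$, then $k/n\to1/2$, so the bound of Theorem \ref{thm:delta} holds for $\delta=\delta_{n}$ with $o(n)$ in place of $O(\log n)$. This includes the range $\delta_{n}=\omega(n^{-1/2})$, $\limsup\delta_{n}<\delta_{\max}$ of \cite[Remark 7.3]{WS}.
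\end{rem}

\section{Tightness at High Correlation\label{sec:tight}}

The proof of the sharp threshold theorem is now complete. As a supplement, we show that at $\delta=\alpha/n$ the argument loses nothing, either in the range of $\alpha$ (apart from the endpoint) or in the exponent.

\begin{prop}
\label{prop:tight}If $0<\alpha<1$ then $P_{n}(\alpha/n)\to1$. If $\alpha>1$ then
\[
P_{n}(\alpha/n)=\exp\left(-2^{nh\left(\frac{\alpha-1}{2\alpha}\right)+o(n)}\right).
\]
\end{prop}

Here we use two standard results. Hoeffding's inequality \cite{Hoeffding} states that independent uniform signs $\xi_{i}$ satisfy $\Pr(|\sum a_{i}\xi_{i}|>\varepsilon)\leq2\exp(-\varepsilon^{2}/(2\sum a_{i}^{2}))$. The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} concerns $N$ events, each mutually independent of all but at most $D$ of the others. It states that if each has probability at most $z(1-z)^{D}$ for some $z\in[0,1)$, then with probability at least $(1-z)^{N}$ none of them occurs.

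\begin{proof}
Let $\delta=\alpha/n$ and $t:=\frac{\alpha-1}{2\alpha}$. Fix $s\in(t,1/2)$, taking $s<0$ if $\alpha<1$. Put $\varepsilon:=\frac{1}{2}(s-t)\alpha e^{-\alpha}$, and fix an integer $r\geq\max\{2,\alpha/\varepsilon\}$. For a uniformly random $f$, let $K(y)$ count the neighbors $x$ of $y$ with $f(x)=f(y)$, and define
\[
M(y):=\sum_{x:\,2\leq d_{H}(x,y)\leq r}p(x\mid y)f(x),\qquad\mathcal{E}_{y}:=\{K(y)\leq sn\}\cup\{|M(y)|>\varepsilon\}.
\]
By Markov's inequality, the points farther than $r$ from $y$ have total weight at most $\alpha/r\leq\varepsilon$ under $p(\cdot\mid y)$. So, with $w$ as before, outside $\mathcal{E}_{y}$ we have
\[
f(y)\,T_{\rho}f(y)\geq\left(n/\alpha-1+2sn-n\right)w-2\varepsilon=\left(2(s-t)n-1\right)w-2\varepsilon.
\]
The right-hand side tends to $2\varepsilon>0$. Hence, for large $n$, the function $f$ is $\rho$-SP if no $\mathcal{E}_{y}$ occurs. The weights in $M(y)$ are at most $\delta^{2}$ and sum to at most $1$, so Hoeffding's inequality gives
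\begin{equation}
\Pr(|M(y)|>\varepsilon)\leq2\exp\left(-\frac{\varepsilon^{2}n^{2}}{2\alpha^{2}}\right).\label{eq:hoeffding}
\end{equation}

If $\alpha<1$, then $K(y)\leq sn$ is impossible, and summing (\ref{eq:hoeffding}) over the $2^{n}$ points shows that $P_{n}(\alpha/n)\to1$.

If $\alpha>1$, then $0<s<1/2$, and the usual binomial tail bound gives $\Pr(K(y)\leq sn)\leq u:=2^{-n(1-h(s))}$. Together with (\ref{eq:hoeffding}), this yields $\Pr(\mathcal{E}_{y})\leq2u$ for large $n$. The event $\mathcal{E}_{y}$ depends only on the values of $f$ within distance $r$ of $y$, so we may take $D=(n+1)^{2r}$. Since $uD\to0$, the local lemma applies with $z=4u$ for large $n$, and
\[
P_{n}(\alpha/n)\geq(1-4u)^{2^{n}}\geq\exp\left(-8\cdot2^{nh(s)}\right).
\]
As $s$ can be taken arbitrarily close to $t$, this matches Theorem \ref{thm:alpha}.
\end{proof}

\section{Open Problems\label{sec:open}}

Proposition \ref{prop:tight} does not describe the transition itself.

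\begin{problem}
Determine the width of the window around $\delta=1/n$ in which $P_{n}(\delta)$ drops from nearly $1$ to nearly $0$.
\end{problem}

For fixed noise we have given only an upper bound, and we do not claim that its exponent is optimal.

\begin{problem}
For fixed $\delta\in(0,1/2)$, find the order of growth of the logarithm of the number of $\rho$-SP functions.
\end{problem}

\end{document}
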